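\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A Short Proof of the $n/6$ Bound for Dominating Sets in Triangulations on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is \emph{dominating} if every other vertex has a neighbor in it. Liu and Pelsmajer (2011) showed that an $n$-vertex triangulation on a fixed surface, with a bounded number of vertices of degree other than~$6$, has a dominating set of size at most $n(1/6+\epsilon)+c$. By a separate argument they removed the $\epsilon$ for plane triangulations of maximum degree at most~$6$.

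We give a short proof of one bound that implies both results: if the surface has Euler genus $g$ and at most $t$ vertices have degree other than~$6$, then there is a dominating set of size at most $n/6+24000(t+2g)$.
\end{abstract}

\textbf{Math. Subj. Class.}: 05C69, 05C10

\section{Introduction}\label{S:intro}

Apart from the infinite triangular grid, all graphs below are finite and simple.

\medskip

A set $D$ of vertices of a graph $G$ \emph{dominates} a set $X$ if each vertex of $X$ belongs to $D$ or has a neighbor in $D$. The \emph{domination number} $\gamma(G)$ is the least size of a set that dominates $V(G)$. A \emph{triangulation} on a surface is an embedded graph whose faces are discs bounded by three edges.

Matheson and Tarjan~\cite{MT} showed that $n/3$ vertices suffice to dominate an $n$-vertex plane triangulation. This was carried over to other surfaces by Plummer and Zha~\cite{PZ}, by Honjo, Kawarabayashi, and Nakamoto~\cite{HKN}, and by Furuya and Matsumoto~\cite{FM}. For large plane triangulations, \v{S}pacapan~\cite{Sp} lowered the bound to $17n/53$, and Christiansen, Rotenberg, and Rutschmann~\cite{CRR} lowered it to $2n/7$. These results are steps toward the following conjecture.

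\begin{conjecture}[Matheson and Tarjan~\cite{MT}]\label{C:MT}
Every sufficiently large $n$-vertex plane triangulation $G$ satisfies $\gamma(G)\le n/4$.
\end{conjecture}

King and Pelsmajer~\cite{KP} confirmed the conjecture for maximum degree at most~$6$. Liu and Pelsmajer then strengthened their result in two directions.

\begin{theorem}[Liu and Pelsmajer~\cite{LP}]\label{T:plane}
For some constant $c$, every $n$-vertex plane triangulation $G$ of maximum degree at most $6$ satisfies $\gamma(G)\le n/6+c$.
\end{theorem}

\begin{theorem}[Liu and Pelsmajer~\cite{LP}]\label{T:LP}
Given a surface $S$, an integer $t\ge0$, and $\epsilon>0$, there is a constant $c$ with the following property. If $G$ is an $n$-vertex triangulation on $S$ in which at most $t$ vertices have degree other than $6$, then $\gamma(G)\le n(\frac16+\epsilon)+c$.
\end{theorem}

Their constants are $c=1.05\times10^7$ in Theorem~\ref{T:plane} and $c=O((g^3+gt^2)/\epsilon)$ in Theorem~\ref{T:LP}, where $g$ is the genus. We obtain both theorems, with smaller constants, from the following statement.

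\begin{theorem}\label{T:main}
Let $G$ be an $n$-vertex triangulation on a surface of Euler genus $g$, in which at most $t$ vertices have degree other than $6$. Then
\[
\gamma(G)\le \frac n6+24000\,(t+2g).
\]
\end{theorem}

Thus Theorem~\ref{T:LP} holds even for $\epsilon=0$, with $c=O(t+g)$. In the setting of Theorem~\ref{T:plane}, Euler's formula lets us take $t=12$, so $c=2.88\times10^5$ suffices. Conjecture~\ref{C:MT} also follows whenever $t\le n/288000$.

Examples in~\cite{KP} show that the coefficient $1/6$ cannot be lowered. The additive term must grow linearly with $t$, since~\cite{MT} gives arbitrarily large plane triangulations with $\gamma(G)\ge n/4\ge n/6+t/12$.

\medskip

The proof of Theorem~\ref{T:LP} in~\cite{LP} cuts the surface into spheres along short non-contractible cycles and opens each sphere along a Steiner tree. It then finds long cylinders by classifying boundary walks, and removes them by induction. Our proof needs none of these steps. We make every face an equilateral triangle. Away from a few special vertices, the short closed geodesics then sweep out disjoint cylinders, and each cylinder receives a periodic pattern of density at most $1/6$. Outside the cylinders, every ball of radius $25$ has as many vertices as in the triangular grid, and a double count handles all of this part at once.

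\begin{remark}
Several ingredients come from earlier work. Copying a pattern of density $1/7$ from the grid, and treating thin cylinders separately, are ideas of King and Pelsmajer~\cite{KP}. The patterns in Cases~1 and~3 of Section~\ref{S:grid} are from~\cite{LP}. What we add there is a choice of direction for the rows, which leaves one special cylinder where~\cite{LP} has thirteen. The equilateral metric was used to study triangulations by Thurston~\cite{Th} and by Izmestiev et al.~\cite{IKRSS}. Splitting a flat surface into cylinders and a remainder is a standard technique; see Masur and Smillie~\cite{MS}. Our double count rests on an exchange argument of the kind familiar from local search, as in~\cite{MR}. The proof does not rely on any theorem from these papers.
\end{remark}

Section~\ref{S:def} fixes notation and recalls basic facts about flat surfaces. In Section~\ref{S:main} we deduce Theorem~\ref{T:main} from two lemmas, which are proved in Sections~\ref{S:rings} and~\ref{S:grid}.

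\section{Definitions and Preliminaries}\label{S:def}

For a vertex or vertex set $X$, let $N_i[X]$ be the set of vertices joined to $X$ by a path with at most $i$ edges, and let $N[X]=N_1[X]$.

Surfaces are compact, connected, and without boundary. The \emph{Euler genus} of $S$ is $g=2-\chi(S)$. For a triangulation on $S$, Euler's formula reads
\begin{equation}\label{eq:euler}
\sum_{v}(\deg(v)-6)=6(g-2).
\end{equation}
A closed curve, simple or not, is \emph{one-sided} if it reverses orientation and \emph{two-sided} otherwise. A family of pairwise disjoint one-sided closed curves has at most $g$ members. Indeed, its mod~$2$ intersection matrix is the identity, so its members are independent in the $g$-dimensional space $H_1(S;\Z/2\Z)$.

\medskip

Let $\zeta=e^{i\pi/3}$ and $\Lambda=\Z+\Z\zeta\subset\C$, and write $(x,y)$ for $x+y\zeta$. The \emph{triangular grid} $G_\infty$ has vertex set $\Lambda$, and two vertices are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. The ball $B_j=N_j[0]$ consists of the points with $\max(|x|,|y|,|x+y|)\le j$. It has $3j^2+3j+1$ points, all of modulus at most $j$.

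A set $P\subseteq\Lambda$ is \emph{periodic} if it is a union of cosets of $k\Lambda$ for some $k\ge1$. Its \emph{density} $\delta$ is the proportion of cosets that it contains. A random translate of $P$ contains any given point with probability $\delta$. Hence for every finite $F\subset\Lambda$,
\begin{equation}\label{eq:avg}
\text{some translate of $P$ has at most $\delta|F|$ points in $F$.}
\end{equation}
The homomorphism $\psi(x,y)=3x+2y$ maps $\Lambda$ onto $\Z$ and maps each $N[z]$ onto seven consecutive integers. So $\psi^{-1}(A)$ dominates $G_\infty$ whenever $A\subseteq\Z$ meets every block of seven consecutive integers. In particular, $\psi^{-1}(7\Z)$ is a periodic dominating set of density $1/7$.

\medskip

Let $G$ be a triangulation on $S$. Make each face an equilateral triangle of side $1$, and let $d$ be the resulting path metric on $S$. From now on, \emph{distance} and \emph{length} refer to $d$. Note that $d(u,v)\le i$ for $u\in N_i[v]$.

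Let $U$ be a nonempty vertex set that contains all vertices of degree other than $6$. Then $S\setminus U$ is locally isometric to the plane. A \emph{chart} is a local isometry $f\colon\Omega\to S\setminus U$, not necessarily injective, where $\Omega\subseteq\C$ is convex and open. We use four elementary facts about charts.

\begin{enumerate}
\item[(C1)] If $d(p,U)\ge r>0$, the exponential map at $p$ is a chart on the disc $|z|<r$ with $f(0)=p$. If $c$ is a closed geodesic with $d(c,U)\ge r$, the normal exponential map is a chart on the strip $|\operatorname{Im}z|<r$ that sends the real axis onto $c$.

\item[(C2)] Suppose that $f(a)=f(b)$ with $a\ne b$. Comparing $f$ near $a$ and near $b$ gives an isometry $\alpha$ of the plane with $\alpha(a)=b$ and $f\circ\alpha=f$ near $a$. This identity persists on the convex set $\Omega\cap\alpha^{-1}(\Omega)$, since a local isometry on a connected domain is determined by its values near one point. As $f$ is locally injective, $\alpha$ has no fixed point in $\Omega$. It preserves orientation exactly when the closed curve $f([a,b])$ is two-sided. If that curve is a two-sided closed geodesic, then $\alpha$ also preserves the direction of $b-a$, and so is a translation.

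\item[(C3)] No chart is defined on the whole plane. Otherwise a shortest path from $f(0)$ to $U$ would be the image of a line segment, and the image of $f$ would meet $U$.

\item[(C4)] A chart pulls $G$ back to part of an equilateral tiling of the plane. After moving $\Omega$ by an isometry we may assume that this tiling is $G_\infty$, and we then call the chart \emph{aligned}. If $f$ is aligned and $\Omega$ contains the closed unit disc about $z\in\Lambda$, then $f$ maps $N[z]$ bijectively onto $N[f(z)]$, because $G$ is simple.
\end{enumerate}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Put $R=25$. This value is chosen so that
\begin{equation}\label{eq:R}
\frac{|B_{R+2}|}{7}=\frac{2269}{7}<\frac{1951}{6}=\frac{|B_R|}{6}.
\end{equation}

Take a maximal family of pairwise disjoint one-sided closed curves of length at most $2R$ on $S$. Let $U$ consist of the vertices of degree other than $6$, one vertex within distance $1$ of each curve in the family, and one arbitrary vertex. Then $1\le|U|\le t+g+1$. Any one-sided closed curve of length at most $2R$ meets a member of the family, and so comes within $R+1$ of $U$.

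\begin{definition}
A closed curve is \emph{small} if its length is at most $2R$ and its distance from $U$ exceeds $2R$. A \emph{ring} is a small closed geodesic, traversed once. Let $T\subseteq S$ be the union of all rings.
\end{definition}

By the choice of $U$, every small closed curve is two-sided. The first lemma describes $T$ and its complement, and the second supplies patterns for the components of $T$.

\begin{lemma}\label{L:rings}
The set $T$ has the following properties.
\begin{enumerate}
\item[\rm(i)] If $p\in T$, $d(p,q)\le2R$, and $d(q,U)>3R$, then $q\in T$.
\item[\rm(ii)] Each component $Z$ of $T$ is a flat cylinder. That is, $Z$ is the image of a chart $f$ on an open strip, and there is a vector $\tau\neq0$ parallel to the strip such that $f(z)=f(z')$ if and only if $z-z'\in\Z\tau$.
\item[\rm(iii)] If $v\notin T$ is a vertex with $d(v,U)>3R$, then $|N_R[v]|=|B_R|$.
\end{enumerate}
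\end{lemma}

\begin{lemma}\label{L:grid}
For every $\tau\in\Lambda\setminus B_2$, the grid $G_\infty$ has a periodic dominating set $P$ of density at most $1/6$ such that $P+\tau=P$.
\end{lemma}

We assume both lemmas for the rest of this section. Write $V=V(G)$, and let
\[
Y=\{v\in V: d(v,U)\le 3R+1\},\qquad X=V\setminus(Y\cup T).
\]
We dominate $Y$, $(V\cap T)\setminus Y$, and $X$ separately.

\medskip\noindent
{\bf Claim 1:} \emph{$|Y|\le24000(t+2g)$.}

By \eqref{eq:euler}, the number of corners of faces at vertices of $U$ is
\[
\sum_{u\in U}\deg(u)=6(|U|+g-2)<6(t+2g).
\]
A shortest path from $U$ to $v\in Y$ is a straight segment of length at most $76$ that starts in one of these corners. Unfold the faces along it onto $G_\infty$, placing the corner at the apex of the sector $x,y\ge0$. The segment then ends at a lattice point $(x,y)$, and the corner and this point determine $v$. Since $|x+y\zeta|\ge\frac{\sqrt3}{2}(x+y)$, we have $x+y\le87$. This leaves $\binom{89}{2}<4000$ points for each corner, which proves the claim.

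\medskip\noindent
{\bf Claim 2:} \emph{At most $|V\cap T|/6$ vertices suffice to dominate $(V\cap T)\setminus Y$.}

Let $Z$ be a component of $T$ that contains a vertex outside $Y$. Take $f$ and $\tau$ from Lemma~\ref{L:rings}(ii), with $f$ aligned. Consider any vertex $v=f(z)$ in $Z\setminus Y$. By Lemma~\ref{L:rings}(i), all points within distance $1$ of $v$ lie in $Z$. As $f$ is a covering map onto $Z$, the strip contains the closed unit disc about $z$. So $f$ maps $N[z]$ bijectively onto $N[v]$, by (C4).

Since $f(z+\tau)=v$ is a vertex, $\tau\in\Lambda$. Also $\tau\notin B_2$, for otherwise two points of $N[z]$ would differ by $\tau$ and have the same image. Let $P$ be given by Lemma~\ref{L:grid}, and let $F$ consist of one preimage of each vertex in $Z$. By \eqref{eq:avg} we may translate $P$ so that $|P\cap F|\le|V\cap Z|/6$.

For each $v=f(z)$ as above, $P$ meets $N[z]$. Since $P+\tau=P$, it follows that $f(P\cap F)$ meets $N[v]$. Thus $f(P\cap F)$ dominates $(V\cap Z)\setminus Y$, and summing over $Z$ proves the claim.

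\medskip\noindent
{\bf Claim 3:} \emph{At most $|V\setminus T|/6$ vertices suffice to dominate $X$.}

Let $D$ be a smallest set that dominates $X$, so that $D\subseteq N[X]$. Put $W=N_{R+1}[X]$. By Lemma~\ref{L:rings}(i), $W$ is disjoint from $T$. Each $u\in D$ lies in $W$ and has $d(u,U)>3R$, so $|N_R[u]|=|B_R|$ by Lemma~\ref{L:rings}(iii).

Let $v\in W$. Then $d(v,U)>2R$, so there is an aligned chart $f$ on the disc $|z|<2R$ with $f(0)=v$. By \eqref{eq:avg}, some translate $Q$ of $\psi^{-1}(7\Z)$ has at most $|B_{R+2}|/7$ points in $B_{R+2}$. The set $f(Q\cap B_{R+2})$ dominates $f(B_{R+1})=N_{R+1}[v]$. It can therefore replace $D\cap N_R[v]$ in $D$, and $X$ remains dominated. The minimality of $D$ and \eqref{eq:R} give
\[
|D\cap N_R[v]|\le |B_{R+2}|/7\le |B_R|/6 .
\]
Now count the pairs $(u,v)$ with $u\in D$ and $v\in N_R[u]$. All of them have $v\in W$, so
\[
|D|\,|B_R|=\sum_{v\in W}|D\cap N_R[v]|\le|W|\,|B_R|/6 .
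\]
Hence $|D|\le|W|/6\le|V\setminus T|/6$, as claimed.

\medskip

The set $Y$, together with the sets from Claims~2 and~3, dominates $G$. Its size is at most $n/6+24000(t+2g)$. \qed

\section{Proof of Lemma~\ref{L:rings}}\label{S:rings}

Let $c$ be a ring of length $\ell$, let $r=d(c,U)>2R$, and let $f$ be the chart along $c$ on the strip $|\operatorname{Im}z|<r$. Since $c$ is two-sided, (C2) gives $f(z+\ell)=f(z)$. So $f$ maps each horizontal line in the strip onto a closed geodesic of length at most $\ell$. We call these geodesics the \emph{parallels} of $c$.

\medskip\noindent
{\bf (i)} Let $c$ be a ring through $p$. As $d(p,q)\le 2R<r$, a shortest path from $p$ to $q$ is the image of a segment in the strip. Hence $q$ lies on a parallel of $c$. Every point of this parallel is within $R$ of $q$, and so is more than $2R$ from $U$. The parallel is therefore a ring.

\medskip\noindent
{\bf (ii)} Suppose that a ring $c'$, possibly $c$ itself, crosses $c$ transversally, say at $f(0)$. Then $c'=f([0,\sigma])$ for some non-real $\sigma$ with $|\sigma|\le2R<r$. By (C2), $f(z+\sigma)=f(z)$ whenever both points lie in the strip. For any $z\in\C$, the integers $k$ for which $z+k\sigma$ lies in the strip form a nonempty interval, and $f(z+k\sigma)$ is the same for all of them. This common value extends $f$ to a chart on the whole plane, contrary to (C3).

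So rings never cross. Geodesics that are tangent at a point coincide, and hence the rings are simple and pairwise disjoint. Being simple and two-sided, $c$ has a collar neighborhood $(\R/\ell\Z)\times(-\eta,\eta)$ whose circles are its parallels. For small $\eta$, all of these circles are rings.

It follows that $T$ is open, and that each component $Z$ is a circle bundle over a connected $1$-manifold, with the rings as fibers and the collars as local trivializations. If the base were a circle, then $Z$ would be compact as well as open. It would then equal $S$, although it misses $U$. So the base is an open interval $I$, and the collars fit together into a flat cylinder $(\R/\ell\Z)\times I$. The interval is bounded because $S$ has finite area. The covering map $\R\times I\to Z$ is the required chart.

\medskip\noindent
{\bf (iii)} Now let $f$ be an aligned chart on the disc of radius $d(v,U)>3R$, with $f(0)=v$. By (C4), $f(B_R)=N_R[v]$, so it suffices to show that $f$ is injective on $B_R$.

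Suppose that $f(a)=f(b)$ for distinct $a,b\in B_R$, and take $\alpha$ from (C2). The closed curve $f([a,b])$ has length at most $2R$ and stays within $R$ of $v$. It is therefore small, and hence two-sided. So $\alpha$ is a rotation or a translation. It also preserves $G_\infty$, because $f$ is aligned.

If $\alpha$ were a rotation, its angle would be a nonzero multiple of $60^\circ$, so its center would lie within $|a-b|\le2R$ of $a$. This center would be a fixed point in the disc, contrary to (C2). Thus $\alpha$ is the translation by $\tau=b-a$, and $f(z+\tau)=f(z)$ near $z=0$. Then $f([0,\tau])$ is a closed geodesic through $v$ of length at most $2R$. It stays within $R$ of $v$, so it is small, and $v\in T$. This is a contradiction. \qed

\section{Periodic dominating sets in the triangular grid}\label{S:grid}

It remains to prove Lemma~\ref{L:grid}. Write $\tau=(x,y)$. We are free to apply the rotation $(x,y)\mapsto(-y,x+y)$ and the reflection $(x,y)\mapsto(-x-y,y)$, since both are symmetries of $G_\infty$. By rotating, we can make any of $|x|$, $|y|$, $|x+y|$ the second coordinate.

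If one of these three numbers is even and at least $4$, make it the second coordinate. Otherwise the largest of them, being at least $3$, is odd, and so exactly one of them is even. We can then arrange that $y\in\{0,2\}$ and $x$ is odd. After a reflection we have $x\ge-y/2$, and then $\tau\notin B_2$ forces $x\ge1$ if $y=2$, and $x\ge3$ if $y=0$. This leaves three cases.

\medskip\noindent
{\bf Case 1} $y=2m\ge4$, or $\tau=(3,0)$.

Given integers $a_j$ $(j\in\Z)$ with $a_{j+1}-a_j\in\{0,1\}$, let
\[
P=\{(a,2j): j\in\Z,\ a\equiv a_j \!\!\pmod 3\}.
\]
This set dominates the even rows. The vertex $(b,2j+1)$ is dominated from below if $b\equiv a_j-1$ or $b\equiv a_j$, and from above if $b\equiv a_{j+1}$ or $b\equiv a_{j+1}+1$, all modulo~$3$. Since $a_j+1\in\{a_{j+1},a_{j+1}+1\}$, every residue is covered. So $P$ dominates $G_\infty$.

For $\tau=(3,0)$, take $a_j=0$. For $y=2m\ge4$, choose $s\in\{0,1,2\}$ with $s\equiv x\pmod3$, and take $a_j=\lfloor js/m\rfloor$. The differences are $0$ or $1$ because $s\le m$, and $a_{j+m}=a_j+s$. In both cases $P+\tau=P$, and $P$ is periodic with density $1/6$.

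\medskip\noindent
{\bf Case 2} $x$ is odd, and either $y=2$ and $x\ge1$, or $y=0$ and $x\ge7$.

Here $M=\psi(\tau)$ equals $7+3(x-1)$ or $21+3(x-7)$, respectively, so $M$ is a sum of sixes and sevens. Hence there is a set $A\subset\Z$ with $A+M=A$ whose consecutive elements differ by $6$ or $7$. Take $P=\psi^{-1}(A)$. It dominates $G_\infty$, it is invariant under $\tau$ and under $M\Lambda$, and its density equals that of $A$, which is at most $1/6$.

\medskip\noindent
{\bf Case 3} $\tau=(5,0)$.

Take $P=\{p_1,p_2,p_3,p_4\}+5\Lambda$, where $p_1=(0,0)$, $p_2=(2,0)$, $p_3=(3,2)$, and $p_4=(0,3)$. Its density is $4/25<1/6$. For each point modulo $5\Lambda$, the table gives an index $i$ such that $p_i$ dominates that point.
\[
\begin{array}{c|ccccc}
y\backslash x&0&1&2&3&4\\ \hline
0&1&1&2&2&1\\
1&1&2&2&3&1\\
2&4&4&3&3&3\\
3&4&4&3&3&4\\
4&1&1&2&2&4
\end{array}
\]
This proves Lemma~\ref{L:grid} and completes the proof of Theorem~\ref{T:main}. \qed

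\end{document}
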